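\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\dGra}{\mathsf{dGra}^{\circlearrowleft}}
\newcommand{\fBVGraphs}{\mathsf{fBVGraphs}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\fGC}{\mathsf{fGC}}
\newcommand{\fcGC}{\mathsf{fcGC}}
\newcommand{\fEGC}{\mathsf{fEGC}}
\newcommand{\fcEGC}{\mathsf{fcEGC}}
\newcommand{\Tpoly}{T_{\rm poly}}
\newcommand{\Dpoly}{D_{\rm poly}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\vout}{\mathit{out}}
\newcommand{\vin}{\mathit{in}}
\newcommand{\bbo}{\mathbf{1}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
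\newcommand{\mA}{\mathcal{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\alg}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The action of the whole graph complex on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Formality, Deformation Quantization, Graph Cohomology}

\begin{abstract}
The zeroth cohomology of Kontsevich's graph complex is known to act on the pair formed by multivector fields and differential forms. We show that the whole graph complex acts, through a $\Lie_\infty$ morphism. We determine the homotopy type of the dg Lie algebra of connected graphs governing such actions, both with and without the de Rham differential. We also show that all odd differentials of the Khoroshkin-Willwacher-\v Zivkovi\'c spectral sequence vanish, and that the extension of a stable formality morphism to Hochschild chains is unique up to homotopy.
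\end{abstract}
\maketitle

\section{Introduction}
Write $\Tpoly$, $\Dpoly$, $\Omega_\bullet$ and $C_\bullet$ for the multivector fields, multidifferential operators, differential forms and Hochschild chains of $\R^n$. M. Kontsevich \cite{K1} and B. Shoikhet \cite{shoikhet} constructed quasi-isomorphisms
\[
\mU\colon \Tpoly[1]\to \Dpoly[1], \qquad \mV\colon C_\bullet\to\Omega_\bullet
\]
of $\Lie_\infty$ algebras and of $\Lie_\infty$ modules respectively. Both are \emph{stable}, i.~e., given by sums over graphs with coefficients independent of $n$. The graph complex $(\fGC,\delta)$ acts on $\Tpoly[1]$ by $\Lie_\infty$ derivations. Its zeroth cohomology is the Grothendieck-Teichm\"uller Lie algebra $\grt$ \cite{grt}, and V. Dolgushev \cite{dolgushev} proved that the corresponding group acts freely and transitively on the homotopy classes of stable morphisms $\mU$.

To treat chains, T. Willwacher \cite{W} studied a larger dg Lie algebra, acting on the pair $(\Tpoly[1],\Omega_\bullet)$. It is an extension
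\begin{equation}\label{equ:ext}
0\to \fGC_1\to \fEGC\to \fGC\to 0 .
\end{equation}
His main theorem expresses the vector space $H(\fEGC)$ through $H(\fGC)$ and the cone of the operator $\nabla$ that adds an edge to a graph. The effect of $\nabla$ on cohomology was left undetermined. He deduced that $\grt$ lifts to $H(\fEGC)$, and hence that each Drinfeld associator $\Phi$ yields a pair $(\mU_\Phi,\mV_\Phi)$. He also split \eqref{equ:ext} over the subalgebra $\ker\nabla$ of divergence free elements.

Later M. \v Zivkovi\'c \cite[Section 3]{Z} conjugated $\delta+\nabla$ on $\fGC$ to $\delta+D\nabla$, where $D$ deletes a vertex. It follows that $\nabla$ vanishes on $H(\fGC)$. The \emph{vector space} $H(\fEGC)$ can therefore be read off from \cite{W} and \cite{Z}. This lifts each cocycle separately, but does not provide an action of $\fGC$. Our main result describes the extension as one of dg Lie algebras. We denote by $\fcGC\subset\fGC$ and $\fcEGC\subset\fEGC$ the subalgebras of connected graphs, and by $\bbo$ and $B$ the graphs acting on forms as the identity and as the de Rham differential.

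\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item The projection $\fEGC\to\fGC$ has a $\Lie_\infty$ right inverse, whose linear term is given by the explicit formula \eqref{equ:Psi}. There is an isomorphism of graded Lie algebras
\[
H(\fEGC)\cong H(\fGC)\ltimes\Big((\K\bbo\oplus\K B)\otimes\big(\K\oplus H(\fGC)[-2]\big)\Big),
\]
where the ideal on the right is abelian.
\item Let $\eps$ have degree $2$. There is a $\Lie_\infty$ quasi-isomorphism
\[
\fcEGC\to \big(\fcGC\otimes\K[\eps]/(\eps^2),\ \delta\big)
\]
commuting with the projections to $\fcGC$.
\item The derivation $\nabla$ is exact in the Chevalley-Eilenberg complex $C^{\geq1}(\fcGC,\fcGC)$.
\end{enumerate}
\end{thm}

The answer changes if the action has to respect the de Rham differential up to homotopy. Let $\partial$ be the differential of $\fEGC$ and let $u$ be a variable of degree 2. Such actions are governed by $\fEGC[[u]]$ with the differential $\partial-u[B,\cdot]$. We say that $x\in H(\fcGC)$ \emph{lifts cyclically} if some cocycle of this complex projects, at $u=0$, to a representative of $x$.

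\begin{thm}\label{thm:cyclic}\leavevmode
\begin{enumerate}
\item The dg Lie algebra $(\fcEGC[[u]],\partial-u[B,\cdot])$ is quasi-isomorphic, $\K[[u]]$-linearly and over $(\fcGC[[u]],\delta)$, to the fiber product
\[
\alg m:=\big\{(X,X')\in(\fcGC[[u]],\delta)\times(\fcGC[[u]],\delta+u\nabla)\ \big|\ X\equiv X' \bmod u\big\}.
\]
\item A class lifts cyclically if and only if it has a divergence free representative.
\item Let $H_k\subset H(\fcGC)$ be the part with $k$ edges, and let $K_k\subset H_k$ consist of the classes that lift cyclically. Then $\dim H_k/K_k=\dim K_{k+1}$.
\end{enumerate}
\end{thm}

The ``if'' in (2) is contained in \cite[Section 4]{W}. In particular $K_{2g}$ contains the weight $g$ part of $\grt$. By (3) and F. Brown's theorem \cite{brown}, the codimension of $K_{2g-1}$ thus grows at least exponentially in $g$. So the cyclic version of \eqref{equ:ext} does not split, even on cohomology.

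The proof also yields a statement about the ordinary graph complex. A. Khoroshkin, T. Willwacher and M. \v Zivkovi\'c \cite{KWZ} showed that the loop order filtration on $(\fcGC,\delta+\nabla)$ gives a spectral sequence with first page $H(\fcGC)$, converging to zero.

\begin{cor}\label{cor:odd}
In this spectral sequence $d_r=0$ for all odd $r$.
\end{cor}

For $r=1,3,5$ this is due to Willwacher \cite[Corollary 4.4]{tri}. The analogue with disconnected graphs allowed follows from \cite{Z}, but $D$ does not preserve connectedness. Recently A. Tomorad and M. \v Zivkovi\'c \cite{TZ} obtained cancellations on even pages only by constructing another spectral sequence, on a quasi-isomorphic complex of hairy graphs. Corollary \ref{cor:odd} concerns the original one.

Finally, we complement the existence of $\mV_\Phi$ by a uniqueness statement.

\begin{thm}\label{thm:unique}
Any two stable formality morphisms of chains over the same stable formality morphism $\mU$ are homotopic. In particular $\mU_\Phi$ determines $\mV_\Phi$ up to homotopy.
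\end{thm}

\subsection{Structure of the paper}
Section \ref{sec:complexes} fixes the notation and states the results that we quote. In section \ref{sec:split} we split \eqref{equ:ext} by means of an involution of $\fEGC$. In section \ref{sec:proof} we compare $\fcEGC$ with $\alg m$ and finish the proofs of Theorems \ref{thm:main} and \ref{thm:cyclic} and of Corollary \ref{cor:odd}. Theorem \ref{thm:unique} is shown in section \ref{sec:chains}.

\section{Graph complexes and operads}\label{sec:complexes}

\subsection{Graphs as derivations}
The ground field $\K$ has characteristic zero. For a finite set $S$ let $\dGra(S)$ be the exterior algebra on generators $e_{ij}$, $i,j\in S$, of degree $-1$. A monomial is a directed graph, and $e_{ii}$ is a tadpole. To insert a graph $\Gamma'$ at the vertex $i$ of $\Gamma$, one replaces each occurrence of the index $i$ in $\Gamma$ by a sum over the vertices of $\Gamma'$, and multiplies by $\Gamma'$ from the right. This defines an operad. An undirected edge stands for $e_{ij}+e_{ji}$.

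Let $\mA(\pi,f_1,\dots,f_n)$ be the completed free $\dGra$ algebra on a generator $\pi$ of degree 2 and generators $f_i$ of degree 0. Its elements are series of graphs with \emph{black} vertices $\pi$ and \emph{white} vertices $f_i$. It is a Batalin-Vilkovisky algebra. The product is the disjoint union, with the empty graph as unit, and the operations $e_{11}$ and $e_{12}+e_{21}$ give the operator $\Delta$ and the bracket $\{\cdot,\cdot\}$. By a derivation we mean one of $\dGra$ algebras. It may be prescribed freely on the generators.

The graph complex $\fGC$ is the Lie algebra of derivations $X\partial_\pi$, where $X$ is a series of non-empty undirected black graphs without tadpoles. We usually write $X$ for $X\partial_\pi$. Put
\[
\mu=\tfrac12\{\pi,\pi\}\partial_\pi,\qquad \tau=(\Delta\pi)\partial_\pi,\qquad \delta=[\mu,\cdot],\qquad \nabla=[\tau,\cdot].
\]
Then $\delta$ and $\nabla$ are anticommuting differentials on $\fGC$, and $\nabla X=-\sum_{i\neq j}e_{ij}X$.

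Let $Q$ be the derivation with $Q\pi=\frac12\{\pi,\pi\}$ and $Qf_i=\{\pi,f_i\}$. The formula $\delta_0Y=QY-\{\pi,Y\}$ extends $\delta$ to $\mA(\pi,f_1,\dots,f_n)$. Concretely, $\delta_0$ splits one vertex into two, joined by an undirected edge:
\begin{itemize}
\item A non-isolated black vertex splits into two black vertices, each receiving at least one of the old half-edges.
\item A white vertex splits into itself and a black vertex, the latter receiving at least one of the old half-edges.
\item An isolated black vertex becomes $-\frac12\{\pi,\pi\}$.
\end{itemize}
Since $(e_{ij}+e_{ji})^2=0$, the graphs with a tadpole at a black vertex span a subcomplex, which we call $J$.

\subsection{The complex $\fEGC$}
We recall the definition from \cite{W,braces}. Let $\Gra_1(S)$ be the exterior algebra on the following generators of degree $-1$, for $i,j\in S$:
\[
e_{ij}=(i\to j)\ \ (i\neq j),\qquad a_j=(\vout\to j),\qquad b_i=(i\to\vin),\qquad c=(\vout\to\vin).
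\]
The composition $P\circ P'\in\Gra_1(S\sqcup S')$ of $P\in\Gra_1(S)$ and $P'\in\Gra_1(S')$ is the product of $P$ and $P'$ after the substitutions
\begin{equation}\label{equ:comp}
\begin{aligned}
b_i&\mapsto b_i+\sum_{j\in S'}e_{ij}, &\quad c&\mapsto c+\sum_{j\in S'}a_j &\quad&\text{in }P,\\
a_j&\mapsto a_j+\sum_{i\in S}e_{ij}, & c&\mapsto c+\sum_{i\in S}b_i &&\text{in }P'.
\end{aligned}
\end{equation}
Let $\fGC_1=\prod_{N\geq0}\Gra_1(N)_{S_N}[-2N]$. The $N$ unlabelled vertices are again called black, and $\bullet$ denotes the sum of the insertions at all black vertices. On $\fEGC=\fGC\oplus\fGC_1$ put
\[
(X+P)\star(Y+P')=X\bullet Y+P\bullet Y+P\circ P',\qquad [z,w]=(-1)^{|z||w|}w\star z-z\star w .
\]
The overall sign of the bracket is opposite to that of \cite{W}. This does not affect the isomorphism type, and makes the bracket agree on $\fGC$ with the commutator of derivations. We need the elements
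\[
\bbo=1,\ B=c\ \in\Gra_1(0),\qquad\qquad I=1,\ L=b_1-a_1\ \in\Gra_1(1).
\]
The differential of $\fEGC$ is $\partial=[\mu+L,\cdot]$. One has $\partial B=0$ and $B\circ B=0$, and $X\mapsto I\bullet X$ is a map of complexes $\fGC[-2]\to\fGC_1$.

Let $\fcGC_1\subset\fGC_1$ be spanned by the graphs without the edge $c$ whose black vertices form a non-empty connected graph. We set $\fcEGC=\fcGC\oplus\fcGC_1$. By \eqref{equ:comp} this is a dg Lie subalgebra, stable under $[B,\cdot]$.

Next, define $G\colon\Gra_1(S)\to\dGra(S\sqcup\{0\})$ by the substitution
\[
e_{ij}\mapsto e_{ij},\qquad b_i\mapsto e_{i0},\qquad a_j\mapsto-\sum_{i\in S\sqcup\{0\}}e_{ij},\qquad c\mapsto-\sum_{i\in S\sqcup\{0\}}e_{i0}.
\]
Placing a white generator $\psi$ at the vertex $0$, we regard $G(P)$ as an element of $\mA(\pi,\psi)$ linear in $\psi$. The space of such elements modulo $J$ is called $\fBVGraphs(1)$ in \cite{W}, and $F:=G \bmod J$ is the auxiliary map of that paper. The following lemma is a version of its composition rules in which the tadpoles are kept.

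\begin{lemma}\label{lem:rho}
The map $\rho(X+P)=X\partial_\pi+G(P)\partial_\psi$ is a morphism of graded Lie algebras from $\fEGC$ to the derivations of $\mA(\pi,\psi)$. Furthermore $G(L)=\{\pi,\psi\}+(\Delta\pi)\psi$ and $G(B)=-\Delta\psi$.
\end{lemma}
\begin{proof}
We have to show that $G$ commutes with insertions at black vertices, and that $G(P\circ P')=G(P)\circ_0G(P')$. It suffices to follow each generator through the substitutions. The first property is then immediate. For the second put $T=S'\sqcup\{0\}$. On both sides the generators $b_i$, $a_j$, $c$ of $P$ become
\[
\sum_{j\in T}e_{ij},\qquad -\sum_{i\in S\sqcup T}e_{ij},\qquad -\sum_{i\in S\sqcup T}\sum_{j\in T}e_{ij},
\]
and those of $P'$ become $e_{i0}$, $-\sum_{i\in T}e_{ij}$ and $-\sum_{i\in T}e_{i0}$. The last two formulas hold by definition.
\end{proof}

\subsection{Known cohomology computations}
We will use the following results. As usual, $\GC\subset\fcGC$ is spanned by the at least trivalent graphs, and $S(\cdot)$ is the completed symmetric algebra.
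\begin{enumerate}
\item[(A)] The space $H(\fcGC)$ is the sum of $H(\GC)$ and the classes of the loops of length $5,9,13,\dots$. It vanishes in negative degrees \cite[Theorem 1.1, Proposition 3.4]{grt}.
\item[(B)] The inclusion of $\fcGC\oplus\K\tau$ into the complex of all connected directed black graphs, with tadpoles allowed, is a quasi-isomorphism \cite[Appendix K]{grt}, \cite{DR}.
\item[(C)] The map $F\colon(\fGC_1,\partial)\to(\fBVGraphs(1),\delta_0)$ is an isomorphism of complexes. The map
\begin{gather*}
S(H(\fcGC)[-2])\otimes(\K\bbo\oplus\K B)\to H(\fGC_1),\\
X_1\cdots X_k\otimes P\mapsto (I\bullet X_1)\circ\dots\circ(I\bullet X_k)\circ P
\end{gather*}
is an isomorphism \cite[Propositions 1 and 2]{W}.
\item[(D)] The space $H(\fcGC,\nabla)$ is spanned by the single vertex and the single edge \cite[Corollary 3]{KWZ}.
\end{enumerate}

\begin{lemma}\label{lem:pbw}
Let $\alg p=\K B\oplus\fcGC_1$. The symmetrized composition $S(\alg p)\to\fGC_1$ is an isomorphism, and commutes with $\partial$ and $[B,\cdot]$. The map $I\bullet\colon\fcGC[-2]\to\fcGC_1$ is a quasi-isomorphism.
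\end{lemma}
\begin{proof}
The components of a graph in $\fGC_1$ shall be those of its black part, together with the edge $c$ if present. By \eqref{equ:comp}, $P\circ P'$ is the product of the two monomials plus graphs with fewer components. Hence the symmetrized composition is triangular and invertible. It commutes with $\partial$ and $[B,\cdot]$ since these are derivations of $\circ$ that preserve $\alg p$. Thus $H(\fGC_1)\cong S(H(\alg p))$.

By (C) the map $\K B\oplus H(\fcGC)[-2]\to H(\alg p)$ is injective. Also by (C), the symmetric algebras on its source and target have the same finite dimension for any given numbers of vertices and edges. So the map is bijective.
\end{proof}

\subsection{Homotopy sections}
We record two standard facts.

\begin{lemma}\label{lem:section}\leavevmode
\begin{enumerate}
\item Let $p\colon\alg e\to\alg g$ be a surjective quasi-isomorphism of dg Lie algebras. Any map of complexes $s_1$ with $ps_1=\mathit{id}$ is the linear term of a $\Lie_\infty$ right inverse of $p$.
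\item Let $p\colon\alg e\to\alg g$ and $p'\colon\alg e'\to\alg g$ be surjections of dg Lie algebras, and let $\phi\colon\alg e\to\alg e'$ be a quasi-isomorphism over $\alg g$. Then there is a $\Lie_\infty$ quasi-isomorphism $\alg e'\to\alg e$ over $\alg g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $s_2,\dots,s_{k-1}$ have been found, with values in $\ker p$. The obstruction to finding $s_k$ is a cocycle in $\mathrm{Hom}(\Lambda^k\alg g,\ker p)$, and this complex is acyclic.

(2) Let $\tilde{\alg e}$ consist of the pairs $(x,y)\in\alg e\times\alg e'[t,dt]$ with $y|_{t=0}=\phi(x)$ and $p'(y)=p(x)$. The projection $\tilde{\alg e}\to\alg e$ is a quasi-isomorphism, split by the constant paths. Hence evaluation at $t=1$ is a quasi-isomorphism $\tilde{\alg e}\to\alg e'$. It is surjective, as one sees by using linear paths. Apply (1) to it and project to $\alg e$.
\end{proof}

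\begin{rem}
The completions cause no difficulty. The algebras between which we construct morphisms are products of finite dimensional pieces, indexed by the number of black vertices and the number of edges. Here $\partial_\pi$ counts as $-1$ and $\eps$ as $+1$ black vertices, so that both numbers are non-negative and additive under the bracket. We apply Lemma \ref{lem:section} to the direct sums of the pieces and choose all components homogeneous. They then extend to the products.
\end{rem}

\section{The splitting}\label{sec:split}

\subsection{An involution}
For $P\in\Gra_1(S)$ let $P^\dagger$ be obtained by reversing all edges and exchanging $\vin$ with $\vout$. In formulas, $\dagger$ is the automorphism of the exterior algebra given by
\[
e_{ij}\mapsto e_{ji},\qquad a_i\mapsto b_i,\qquad b_i\mapsto a_i,\qquad c\mapsto c.
\]
A similar reversal has been studied for oriented graph complexes by S. Merkulov and M. \v Zivkovi\'c \cite{MZ}.

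\begin{prop}\label{prop:sigma}
The map $\sigma(X+P)=X-P^\dagger$ is an involution of the dg Lie algebra $\fEGC$, preserving $\fcEGC$. It acts as $-1$ on $H(\fGC_1)$ and on $H(\fcGC_1)$. Consequently the projections from the subalgebras of invariants
\[
\fEGC^\sigma\to\fGC,\qquad \fcEGC^\sigma\to\fcGC
\]
are surjective quasi-isomorphisms.
\end{prop}
\begin{proof}
The reversal exchanges the two lines of \eqref{equ:comp} and fixes undirected edges. Hence
\[
(P\circ P')^\dagger=(-1)^{|P||P'|}P'^\dagger\circ P^\dagger,\qquad (P\bullet X)^\dagger=P^\dagger\bullet X
\]
for $X\in\fGC$, and $\sigma$ respects the bracket. Since $L^\dagger=-L$, it fixes $\mu+L$ and commutes with $\partial$.

The elements $B$ and $I\bullet X$ are fixed by $\dagger$. By Lemma \ref{lem:pbw} it follows that $\dagger$ is the identity on $H(\alg p)$. Being an anti-automorphism, $\dagger$ commutes with the symmetrized composition. So it is the identity on $H(\fGC_1)\cong S(H(\alg p))$ as well.

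The kernels of the two projections are the $\sigma$-invariants of $\fGC_1$ and of $\fcGC_1$. Taking invariants commutes with taking cohomology, so the kernels are acyclic. Surjectivity is clear, since $\sigma X=X$.
\end{proof}

\subsection{The explicit formula}
For $X\in\fGC$ let $X_1=\frac{d}{ds}\big|_{s=0}X(\pi+s\psi)$ be the sum over all ways of coloring one vertex white, and let $P_X=F^{-1}(X_1)$. Note that $F^{-1}$ is itself a substitution:
\[
e_{i0}\mapsto b_i,\qquad e_{0j}\mapsto-a_j-\sum_{i\in S\setminus\{j\}}e_{ij},\qquad e_{00}\mapsto-c-\sum_{i\in S}b_i.
\]
For divergence free $X$, the element $X+P_X$ is the lift found in \cite{W}. We define for arbitrary $X$
\begin{equation}\label{equ:Psi}
\Psi(X)=X+\tfrac12\big(P_X-P_X^\dagger\big).
\end{equation}

\begin{prop}\label{prop:Psi}
The map $\Psi\colon\fGC\to\fEGC^\sigma$ is a map of complexes.
\end{prop}
\begin{proof}
We claim that
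\begin{equation}\label{equ:defect}
\partial(X+P_X)=\delta X+P_{\delta X}+I\bullet\nabla X .
\end{equation}
The components in $\fGC$ agree. Since $F$ is injective, it remains to apply $\rho$ and to compare the values on $\psi$ modulo $J$.

The tangent lift $X\mapsto\hat X=X\partial_\pi+X_1\partial_\psi$ respects brackets by the chain rule. We have $\rho(X+P_X)=\hat X+Y\partial_\psi$ with $Y\in J$, and $\rho(\mu+L)=\hat\mu+\theta$ with $\theta=(\Delta\pi)\psi\,\partial_\psi$. The bracket $[\hat\mu+\theta,Y\partial_\psi]$ sends $\psi$ into $J$. Next, $[\hat\mu,\hat X]\psi=(\delta X)_1$. Finally, modulo $J$,
\[
[\theta,\hat X]\psi=\theta(X_1)-(-1)^{|X|}\hat X\big((\Delta\pi)\psi\big)\equiv-(\Delta X)\psi\equiv(\nabla X)\psi=F(I\bullet\nabla X).
\]
This shows \eqref{equ:defect}. Now apply $\frac12(1+\sigma)$, which commutes with $\partial$ and annihilates $I\bullet\nabla X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
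By Propositions \ref{prop:sigma} and \ref{prop:Psi} and Lemma \ref{lem:section}(1), $\Psi$ extends to a $\Lie_\infty$ section $\fGC\to\fEGC^\sigma\subset\fEGC$. Hence $H(\fEGC)\cong H(\fGC)\ltimes H(\fGC_1)$. The second factor is given by (C), since $S(H(\fcGC)[-2])=\K\oplus H(\fGC)[-2]$. It is abelian because $-1$ is an automorphism of it.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cyclic}}\label{sec:proof}

\subsection{An auxiliary Lie algebra}
We will map both $\fcEGC[[u]]$ and $\alg m$ to a third dg Lie algebra. The maps come from the changes of variables $\psi=\exp f$ and $\pi'=\pi+uf$. These are familiar from the Batalin-Vilkovisky formalism, where they relate unimodular Poisson structures to the quantum master equation. For the role of $\delta+u\nabla$ in that context see \cite{MW}.

Let $\alg k\subset\mA(\pi,f)$ consist of the series of non-empty connected graphs. Let $\alg h$ be the Lie algebra of derivations $X\partial_\pi+Y\partial_f$ with $X\in\fcGC$ and $Y\in\alg k$. We identify $\alg k$ with the ideal $\alg k\,\partial_f$. Put
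\[
\nu=\tfrac12\{\pi,\pi\}\partial_\pi+\big(\{\pi,f\}+\Delta\pi\big)\partial_f,\qquad \beta=\big(\Delta f+\tfrac12\{f,f\}\big)\partial_f .
\]
The first map is
\[
\Xi\colon\fcEGC\oplus\K B\to\alg h,\qquad \Xi(X+P)=X\partial_\pi+\exp(-f)\,G(P)|_{\psi=\exp f}\;\partial_f .
\]
Combinatorially, one sums over all partitions of the set of half-edges at the vertex $\psi$, and makes each block into a white vertex. The resulting graphs are connected. The substitution $\psi\mapsto\exp f$ intertwines $\rho(z)$ with $\Xi(z)$, and a derivation is determined by its values on $\pi$ and $\exp f$. So $\Xi$ respects brackets by Lemma \ref{lem:rho}. The same lemma gives
\[
\Xi(\mu+L)=\nu,\qquad\Xi(B)=-\beta .
\]
In particular $[\nu,\cdot]$ is a differential on $\alg h$, and $[\nu+u\beta,\cdot]$ is one on $\alg h[[u]]$.

The second map is
\[
\Theta\colon\alg m\to\alg h[[u]],\qquad \Theta(X,X')=X\partial_\pi+\frac{X'(\pi+uf)-X(\pi)}{u}\,\partial_f .
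\]
This is the unique $\K[[u]]$-linear derivation sending $\pi$ to $X(\pi)$ and $\pi'=\pi+uf$ to $X'(\pi')$. Hence $\Theta$ respects brackets, and it still does so if tadpoles are allowed in $X'$. Since $\Theta(\mu,\mu+u\tau)=\nu+u\beta$, it commutes with the differentials.

Let $\alg h'\subset\alg h$ and $\alg k'\subset\alg k$ be defined by the vanishing of the coefficient of the graph $\Delta f$. All brackets lie in $\alg h'$. Indeed, an insertion can produce a graph consisting of one white vertex only from two such graphs, and $f\partial_f$ and $(\Delta f)\partial_f$ span an abelian Lie algebra. So $\alg h'$ is an ideal. It contains $\Xi(\fcEGC)$, since all graphs there have a black vertex. Likewise $\Theta(\alg m)\subset\alg h'[[u]]$, since no tadpoles occur.

\begin{prop}\label{prop:zigzag}
The maps of dg Lie algebras over $\fcGC[[u]]$
\[
\big(\fcEGC[[u]],\partial-u[B,\cdot]\big)\xrightarrow{\ \Xi\ }\big(\alg h'[[u]],[\nu+u\beta,\cdot]\big)\xleftarrow{\ \Theta\ }\alg m
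\]
are quasi-isomorphisms, and so are their reductions modulo $u$.
\end{prop}

This is Theorem \ref{thm:cyclic}(1). We prove it in the next subsection.

\subsection{The cohomology of $\alg k$}
The following lemma is the directed form of the computation of the cohomology of Kontsevich's graph operad \cite{K2,LV}, and the filtration is of a standard type, cf. \cite{TZ}. We give the argument since we need it with tadpoles and without valence conditions.

\begin{lemma}\label{lem:tail}
For $n\geq1$ let $V_n\subset\mA(\pi,f_1,\dots,f_n)$ be spanned by the connected graphs containing each $f_i$ exactly once. Then $H(V_n,\delta_0)$ is spanned by iterated brackets of $f_1,\dots,f_n$.
\end{lemma}
\begin{proof}
If the vertex $f_1$ is univalent, the \emph{tail} of a graph is the path that starts at $f_1$ and ends at the first further vertex $v$ that is not black and bivalent. Otherwise the tail is empty. We write a tail as a word in the symmetric edge $s$ and the antisymmetric edge $\bar s$. Filter $V_n$ by the number of edges outside the tail. This filtration is finite for a fixed number of edges. The associated graded differential consists of the terms that lengthen the tail.

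Let $W$ be the span of all words in $s$ and $\bar s$, including the empty one. Give it the differential that inserts $s$ after the first $i$ letters with the sign $(-1)^i$, summed over all $i$ from zero to the length of the word. Cutting words at the letters $\bar s$ exhibits $W$ as a sum of tensor powers of the complex
\[
\K\xrightarrow{\ \cong\ }\K s\xrightarrow{\ 0\ }\K s^2\xrightarrow{\ \cong\ }\K s^3\to\cdots .
\]
Hence $W$ is acyclic. Apart from the single vertex $f_1\in V_1$, the complex $\gr V_n$ has three kinds of summands.
\begin{enumerate}
\item Either $f_1$ is at least bivalent, or $v$ is black and at least trivalent. If we fix the graph obtained by contracting the tail, we get a copy of $W$.
\item The vertex $v$ is black and univalent. Then nothing is inserted after the last letter, and we get two copies of $W$.
\item The vertex $v$ is $f_j$ with $j\geq2$. If we fix the graph in $V_{n-1}$ obtained by removing the tail, we get the subcomplex of non-empty words of $W$. Its cohomology is spanned by $s$.
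\end{enumerate}
Thus $H(V_1)=\K f_1$. For $n\geq2$ the derivations $\{f_1,f_j\}\partial_{f_j}$ define a map $\bigoplus_{j=2}^nV_{n-1}\to V_n$, which anticommutes with $\delta_0$ by the Jacobi identity. Filter its source by the number of edges. The associated graded map attaches $f_1$ to $f_j$ by the edge $s$, and is a quasi-isomorphism by the list above. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zigzag}]
On $\alg k$ the differential $[\nu,\cdot]$ is the sum of $\delta_0$ and of the operator replacing one white vertex by $\Delta\pi$. Filter by the number of white vertices, which is bounded for a fixed number of edges.

By (B), the $\delta_0$-cohomology of the part without white vertices is $H(\fcGC)[-2]\oplus\K\Delta\pi$. The part with $n\geq1$ white vertices is $(V_n)_{S_n}$. Since $\{f,\{f,f\}\}=0$, Lemma \ref{lem:tail} shows that these parts contribute only $f$ and $\{f,f\}$. These are not $\delta_0$-exact, as they have no black vertices. It follows that the subcomplex
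\[
\fcGC[-2]\oplus\K f\oplus\K\Delta\pi\oplus\K\beta\subset\alg k
\]
is quasi-isomorphic to $\alg k$. The differential maps $f$ to $\Delta\pi$, and $\alg k=\alg k'\oplus\K\beta$ as complexes. Hence the inclusion $\fcGC[-2]\to\alg k'$ is a quasi-isomorphism.

By $u$-adic completeness it suffices to treat the reductions of $\Xi$ and $\Theta$ modulo $u$. Writing $X+\eps Y$ for the class of $(X,X+uY)$, we have
\begin{equation}\label{equ:m0}
\alg m/u\alg m=\big(\fcGC\otimes\K[\eps]/(\eps^2),\ \delta+\eps\nabla\big).
\end{equation}
Both reductions induce the identity on the quotient $\fcGC$. On the ideals we have $\Theta(\eps Y)=Y\partial_f=\Xi(I\bullet Y)$. So $\Theta$ is a quasi-isomorphism by the previous paragraph, and then so is $\Xi$ by Lemma \ref{lem:pbw}.
\end{proof}

\subsection{Remainder of the proof of Theorem \ref{thm:main}}
Proposition \ref{prop:zigzag} and Lemma \ref{lem:section}(2) give a $\Lie_\infty$ quasi-isomorphism $\fcEGC\to\alg m/u\alg m$ over $\fcGC$. Proposition \ref{prop:sigma} and Lemma \ref{lem:section}(1) give a $\Lie_\infty$ section $\fcGC\to\fcEGC$. The composition is a $\Lie_\infty$ section of the projection from \eqref{equ:m0} to $\fcGC$. It has the form $\mathit{id}+\eps h$ for a cochain $h=(h_1,h_2,\dots)\in C^{\geq1}(\fcGC,\fcGC)$.

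As $\eps^2=0$, the equations for a $\Lie_\infty$ morphism are linear in $h$. They say that $\nabla$ is the Chevalley-Eilenberg coboundary of $-h$, which is assertion (3). The same equations say that the $\eps$-linear extension of $\mathit{id}+\eps h$ is a $\Lie_\infty$ morphism
\[
\big(\fcGC\otimes\K[\eps]/(\eps^2),\delta\big)\to\big(\fcGC\otimes\K[\eps]/(\eps^2),\delta+\eps\nabla\big).
\]
It is invertible, with inverse $\mathit{id}-\eps h$. This shows assertion (2). \qed

\subsection{Remainder of the proof of Theorem \ref{thm:cyclic}}
First note that $\fcEGC[[u]]$ is a direct summand of the complex $\fEGC[[u]]$. Indeed, for $X\in\fGC$ we have $[B,X]=0$ and
\[
\partial X=\delta X-L\bullet X=\delta X-[B,I\bullet X].
\]
If $X$ has $l$ components, then $I\bullet X\in S^l(\alg p)$. So by Lemma \ref{lem:pbw} the disconnected graphs of $\fGC$, the element $B$ and the $S^l(\alg p)$ with $l\neq1$ span a complementary subcomplex. By Proposition \ref{prop:zigzag}, a class $x$ therefore lifts cyclically if and only if there is a $(\delta+u\nabla)$-cocycle $X'=X_0+uX_1+\cdots$ with $X_0$ representing $x$. Any divergence free representative is such a cocycle.

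For the converse, let $\alg c\subset\fcGC$ be spanned by the graphs with at least three vertices. It is a direct summand for $\delta$ and $\nabla$. It carries all of the $\delta$-cohomology, and it is $\nabla$-acyclic by (D). We may assume that $X'\in\alg c[[u]]$ has fixed degree and a fixed number of edges. Then $X_i$ has $i$ vertices fewer than $X_0$, so that $X'$ is a polynomial, say of degree $N$. Its top coefficient satisfies $\nabla X_N=0$, whence $X_N=\nabla Y$. If $N\geq1$, subtracting $(\delta+u\nabla)(u^{N-1}Y)$ lowers $N$ and does not change the class of $X_0$. We arrive at $N=0$, which shows (2).

Let $Z\subset\alg c$ be the kernel of $\nabla$, and let $H_k(Z)$ be its $\delta$-cohomology with $k$ edges. By (2), $K_k$ is the image of $H_k(Z)$ in $H_k$. The short exact sequence $0\to Z\to\alg c\xrightarrow{\nabla}Z\to0$ yields an exact sequence
\[
H_k(Z)\to H_k\to H_{k+1}(Z)\xrightarrow{\ \lambda\ }H_{k+1}(Z)\to H_{k+1}.
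\]
Thus $H_k/K_k\cong\ker\lambda$ and $K_{k+1}\cong\operatorname{coker}\lambda$. Since $\lambda$ is an endomorphism of a finite dimensional space, (3) follows. \qed

\begin{rem}
The smallest class that does not lift cyclically is the loop of length 5. It spans $H_5$, while $K_6$ contains the tetrahedron.
\end{rem}

\subsection{Proof of Corollary \ref{cor:odd}}
Restrict $\Xi$ and $\Theta$ to the kernels of the projections to $\fcGC[[u]]$, and set $u=1$ in the formulas. We obtain maps
\[
\big(\fcGC_1,\partial-[B,\cdot]\big)\to\big(\alg k',[\nu+\beta,\cdot]\big)\leftarrow\big(\fcGC,\delta+\nabla\big),
\]
the right one being $Y\mapsto Y(\pi+f)$. Filter all three spaces by the number of edges minus the number of black vertices. On the right this is the loop order filtration, up to a shift. The associated graded maps are those for $u=0$, which are quasi-isomorphisms. Hence the three spectral sequences agree from the first page on.

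The left one is the spectral sequence of the double complex $(\fcGC_1,\partial,-[B,\cdot])$. The involution $\sigma$ commutes with $\partial$, and it anticommutes with $[B,\cdot]$ because $\sigma B=-B$. Therefore $\sigma$ acts on each page, and $\sigma d_r=(-1)^rd_r\sigma$. By Proposition \ref{prop:sigma} it acts as $-1$ on the first page, and hence on all later ones. So $d_r=(-1)^rd_r$. \qed

\section{Formality morphisms of chains}\label{sec:chains}

\subsection{The complex of stable maps}
Fix a stable formality morphism $\mU$ in the sense of \cite{dolgushev}. As in \cite{W}, the graphs occurring in stable morphisms have no tadpoles.

A \emph{Shoikhet graph} is a directed graph without tadpoles that has $N\geq0$ black vertices, a vertex $\vout$ without incoming edges, and boundary vertices $\bar0,\dots,\bar m$ without outgoing edges. It defines a map $S^N(\Tpoly[2])\otimes C_m\to\Omega_\bullet$ as follows \cite{shoikhet,braces}. Write multivector fields as functions of the $x_l$ and of odd variables $\xi_l$, and place the arguments at the vertices. Each edge acts by $\sum_l\partial_{\xi_l}\otimes\partial_{x_l}$, where $\partial_{\xi_l}$ is replaced by multiplication with $dx_l$ if the edge starts at $\vout$. Then multiply and set $\xi=0$.

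Finitely many distinct non-zero graphs act linearly independently for large $n$. So the Chevalley-Eilenberg differential of $\Tpoly[1]$ with values in $\mathrm{Hom}(C_\bullet,\Omega_\bullet)$ makes the series of Shoikhet graphs into a complex $\sM_\mU$. A \emph{stable formality morphism of chains} over $\mU$ is a degree zero cocycle $\mV\in\sM_\mU$ whose part without black vertices is the Hochschild-Kostant-Rosenberg (HKR) map. Two of them are \emph{homotopic} if their difference is exact.

Let $E$ be the degree 2 cochain with values in $\mathrm{End}(\Omega_\bullet)$ that sends a $k$-vector field $\gamma$ to $(1-k)\iota_\gamma$. It is closed, because $\gamma\mapsto(1-k)\gamma$ is a derivation of the Schouten bracket and the contraction $\iota$ is a map of modules.

\begin{prop}\label{prop:M}
For each stable formality morphism of chains $\mV$ over $\mU$, the map
\[
\fGC_1[[z]]\to\sM_\mU,\qquad z^kP\mapsto E^k\circ P\circ\mV
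\]
is a quasi-isomorphism. Here $z$ has degree 2.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By (A) and (C), $H(\fGC_1)[[z]]$ is a symmetric algebra on $B$, of degree $-1$, and on generators of degrees $\geq2$. Hence $H^0(\sM_\mU)$ is spanned by $\mV$. Any other stable formality morphism of chains is thus cohomologous to a multiple of $\mV$. The factor is 1, since both induce the HKR isomorphism on Hochschild homology.
\end{proof}

\subsection{Proof of Proposition \ref{prop:M}}
We adapt the method used for cochains in \cite{dolgushev,stable}. Let $\sN$ be the space of series of graphs as in $\fGC_1$, with any number of additional \emph{legs} starting at the black vertices and at $\vout$. A graph with $m$ legs acts on $m$-forms, viewed as antisymmetric tensors, by the rule above. The edges ending at $\vin$ differentiate the coefficients of the form, and the $m$ indices of the form are contracted with the $\partial_{\xi_l}$ or $dx_l$ belonging to the legs. On forms of other degrees the graph acts as zero.

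The Chevalley-Eilenberg differential with values in $\mathrm{End}(\Omega_\bullet)$ makes $\sN$ into a complex. The action of $\fGC_1$ on forms is a map of complexes $\fGC_1\to\sN$, sending a graph to itself plus terms obtained by adding legs. The cocycle $E\in\sN$ is an isolated black vertex plus terms with legs.

\smallskip
\emph{Step 1. Composition with $\mV$ is a quasi-isomorphism $\sN\to\sM_\mU$.}
Use the complete filtration by the number $N$ of black vertices. The differential on $\gr\sN$ is zero, that on $\gr\sM_\mU$ is composition with the Hochschild boundary, and the map is composition with the HKR map. Number the black vertices and fix the edges ending at them. The edges ending at a given boundary vertex form a monomial in the exterior algebra $\Lambda$ on their $N+1$ possible sources. By the Leibniz rule the differential acts on $\prod_m\Lambda^{\otimes(m+1)}$ through the coproduct of $\Lambda$. So this complex is dual to the Hochschild chain complex of the free graded commutative algebra $\Lambda^*$. The edges to $\vin$ and the legs describe the dual of the differential forms of $\Lambda^*$, and our map is dual to the HKR map of $\Lambda^*$. The claim follows from the HKR theorem for this algebra, by taking $S_N$-coinvariants.

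\smallskip
We count legs as outgoing edges. Following \cite{dolgushev}, call a black vertex a \emph{pike} if it has one incoming and no outgoing edge. Call it \emph{ordinary} if it is neither a pike nor isolated. Let $\fGC_1^\circ\subset\fGC_1$ be spanned by the graphs all of whose black vertices are ordinary.

\smallskip
\emph{Step 2. The subspace $\fGC_1^\circ$ is a quasi-isomorphic subcomplex of $\fGC_1$.}
The substitutions $F$ and $F^{-1}$ preserve the number of incoming edges at each black vertex, and do not lower the number of outgoing ones. So $F$ identifies $\fGC_1^\circ$ with the span of the graphs in $\fBVGraphs(1)$ that have no pikes and no isolated black vertices. The differential $\delta_0$ never destroys a pike, and it creates one only from an isolated black vertex. Hence this span and the span of the remaining graphs are both subcomplexes. By (A) and (C), the first contains representatives of all cohomology classes.

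\smallskip
\emph{Step 3. The map $\fGC_1^\circ[[z]]\to\sN$, $z^kP\mapsto E^k\circ P$, is a quasi-isomorphism.}
Filter $\sN$ by the number of ordinary vertices. This filtration is finite for fixed $N$. The Lie derivative along $\gamma$ is a signed sum of the terms $\iota_{\partial_{\xi_l}\gamma}\partial_{x_l}$ and $dx_l\,\iota_{\partial_{x_l}\gamma}$. So the differential of $\sN$ has the following parts.
\begin{enumerate}
\item A black vertex is split. The source of the new edge is ordinary. The number of ordinary vertices grows, unless a pike is attached to an ordinary vertex.
\item One composes with $\iota_{\partial_{\xi_l}\gamma}\partial_{x_l}$, on either side. The new vertex has an outgoing edge, and ordinary vertices stay ordinary. So their number grows.
\item One composes with $dx_l\,\iota_{\partial_{x_l}\gamma}$ on the left. The new vertex receives an edge from $\vout$, and may take over edges and legs starting there. It is ordinary, unless it is just a pike attached to $\vout$.
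\item One composes with $dx_l\,\iota_{\partial_{x_l}\gamma}$ on the right. One of the legs becomes an edge ending at the new vertex. That vertex may also receive legs, and take over edges ending at $\vin$. It is ordinary, unless a leg has just been turned into a pike.
\end{enumerate}
In (3) and (4) the numbers of incoming and outgoing edges at the old black vertices do not change. Thus the filtration is respected, and the differential of $\gr\sN$ is $\kappa+\kappa'$, where $\kappa$ turns a leg into a pike and $\kappa'$ attaches a new pike.

Filter $\gr\sN$ by the total number of legs and pikes. This filtration is complete, and its associated graded differential is $\kappa$. Fix the graph that remains after deleting the legs and pikes, and number its vertices. Fix also the number $\ell_i$ of legs and pikes at each vertex $i$, including $\vout$. Two pikes at the same vertex produce an odd symmetry. So for $\ell_i>0$ there are two possibilities at $i$, without a pike and with one, and $\kappa$ maps the first to $\pm\ell_i$ times the second. The complex is therefore acyclic unless all $\ell_i$ vanish. It follows that the projection of $\gr\sN$ onto the span of the graphs without legs and pikes is a quasi-isomorphism.

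This span is $\fGC_1^\circ[[z]]$, with zero differential and with $z$ standing for an isolated black vertex. Filter the source of our map by the number of black vertices of $P$. The element $E^k\circ P$ is the union of $P$ with $k$ isolated vertices, plus graphs that have legs and at least as many ordinary vertices. Hence the associated graded map, followed by the projection, is the identity. This proves Step 3, and the three steps together prove Proposition \ref{prop:M}. \qed

\end{document}
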